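\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\tsq}{\widetilde\square}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[Prescribed Scalar Curvatures via the Maximum Principle]
{Prescribed Scalar Curvatures for Homogeneous Toric Bundles
via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that uniform stability implies the solvability of
the generalized Abreu equation on a Delzant polytope, and hence the
existence of metrics of prescribed scalar curvature on homogeneous toric
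bundles. The proof works in every dimension. The estimates up to second
order come from a contact set argument and the maximum principle, which
at one step is applied to pairs of points.
\end{abstract}

\maketitle

\section{Introduction}

The existence of a K\"ahler metric of constant scalar curvature in a
given class is expected to be governed by stability. On a toric manifold
both sides of this correspondence can be read on the moment polytope,
where the curvature condition becomes the Abreu equation. Donaldson
\cite{D1,D2,D3} settled the case of constant scalar curvature on toric
surfaces, and Chen, Li and Sheng \cite{CLS} treated prescribed scalar
curvature. Donaldson \cite{D4} also proposed the corresponding problem
for toric fibrations. For homogeneous toric bundles whose fibers are
surfaces, it was solved by Chen, Han, Li, Lian and Sheng \cite{CHLLS}.

The purpose of this paper is to give a simple proof of their theorem, in
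the following more general form. The terminology is explained in
Section~\ref{sec-pre}.

\begin{theorem}\label{thm-main}
Let $M$ be a compact toric manifold of complex dimension $n$ with
Delzant polytope $\Delta$, and let $G\times_KM$ be a homogeneous toric
bundle with $\dim Z(K)=n$ and Duistermaat--Heckman polynomial $\D>0$.
If $A\in C^\infty(\bar\Delta)$ and $(\Delta,\D,A)$ is uniformly stable,
then $G\times_KM$ carries a smooth $(G,T^n)$-invariant K\"ahler metric
with scalar curvature $A+h_G$.
\end{theorem}

Theorem 1.1 of \cite{CHLLS} is the case $n=2$, under the additional
hypothesis that $\D$ is nonconstant on each edge. The equation to be
solved is the generalized Abreu equation
\begin{equation}\label{abreu}
\mathcal S_\D(u):=-\frac1\D\sum_{i,j=1}^n
\frac{\p^2(\D u^{ij})}{\p\xi_i\p\xi_j}=A\quad\text{in }\Delta,
\end{equation}
with the Guillemin boundary condition $u\in\mathbf S$. The only property
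of $\D$ that we need, besides positivity, is the concavity of $\log\D$.

\begin{theorem}\label{thm-pde}
Let $\Delta\subset\R^n$ be a Delzant polytope and let
$\D,A\in C^\infty(\bar\Delta)$, with $\D>0$ and $\log\D$ concave. If
$(\Delta,\D,A)$ is uniformly stable, then \eqref{abreu} has a solution
in $\mathbf S$.
\end{theorem}

These statements are known, and our contribution is the proof. We recall
the earlier methods. The proof in \cite{CHLLS} treats the interior, the
edges and the vertices separately. It uses affine blow-up analysis,
estimates of geodesic distances and of the Ricci curvature, and
differential inequalities from several companion papers. In higher
dimensions, Theorem~\ref{thm-main} is due to Li, Lian and Sheng
\cite{LLS}; for fibrations and log-concave weights see also
\cite{J,HL,DJL}. These works build on the estimates of Chen and Cheng
\cite{CC}. That method bounds the entropy, solves an auxiliary complex
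Monge--Amp\`ere equation, proves $L^p$ estimates for the Laplacian of
the potential, and ends with a Bochner formula and a Moser iteration.
Recently, Tian and Zheng \cite{TZ} obtained the toric constant scalar
curvature case from the pseudo-Calabi flow.

Our proof uses no curvature estimate, blow-up, auxiliary equation or
integral iteration, and no interior theory for the real or linearized
Monge--Amp\`ere equation. Let $f$ be the Legendre transform of $u$ and
let $L=\log(\D\det(f_{ij}))$. There are three steps. First, a contact
set argument bounds $u$ and the volume ratio. Second, a maximum
principle in two variables shows that if $L-a\cdot x$ has bounded
oscillation on a section of $f$ of height $t$, then its gradient at the
center is $O(t^{-1/2})$. This estimate does not depend on the shape of
the section, so it is uniform up to every face of $\Delta$. Third, the
estimate for $t=1$ yields a bound for $\nabla(u-v)$, where $v$ is the
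Guillemin potential. Applying it again on smaller sections, for two
values of $a$, and subtracting, we bound the Hessian of $u$. Only then,
when the equation is uniformly elliptic, do we quote regularity theory.

Several ingredients have a history. The test functions in the first step
are those of Chen and Cheng \cite{CC}, with a Legendre transform in
place of their auxiliary equation. The use of Morrey's inequality on the
polytope goes back to Wang and Zhu \cite{WZ}, and a contact set argument
also appears in \cite{TZ}. The second step is in the spirit of Ishii and
Lions \cite{IL} and of Kendall's coupling \cite{Ke}. Hung, Liu and
Trudinger \cite{HLT} have recently used multi-point maximum principles,
with logarithmic profiles and localizing penalties, for second order
equations including the Monge--Amp\`ere equation. We measure the
separation of two points by the extrinsic distance on the graph of
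$\nabla f$ in pseudo-Euclidean space, a function used in
\cite{CY,JX,SY}. The new point is the comparison inequality for this
distance in Lemma~\ref{lem-couple}, whose error term involves only
$\nabla(L-a\cdot x)$. In the third step, the bound for $\nabla(u-v)$
plays the role of Donaldson's $M$-condition \cite{D2}.

Section~\ref{sec-pre} fixes the notation. The three steps occupy
Sections~\ref{sec-F}, \ref{sec-sec} and \ref{sec-div}.
Section~\ref{sec-conv} gives the higher order estimates, and
Section~\ref{sec-proof} completes the proof by the method of continuity.

\section{Preliminaries}\label{sec-pre}

In this section, we collect the standard facts of toric geometry that
will be used. Repeated coordinate indices are summed, and $\nabla$ and
$\nabla^2$ denote the Euclidean gradient and Hessian.

\subsection{Homogeneous Toric Bundles}\label{sec-bundle}

Write $\Delta=\{\xi:\delta_k(\xi)>0,\ 1\le k\le d\}$, where $\delta_k$
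is affine and $\nu_k=\nabla\delta_k$ is the primitive inward normal of
the $k$-th facet. Let
$$v=\sum_k\delta_k\log\delta_k.$$
The class $\mathbf S$ consists of the functions $u$ such that
$u-v\in C^\infty(\bar\Delta)$, $\nabla^2u>0$ in $\Delta$, and
$\det(u_{ij})\prod_k\delta_k$ is smooth and positive on $\bar\Delta$.
It contains $v$.

Let $G$ be a compact semisimple Lie group and $K$ the centralizer of a
torus, with center $Z(K)=T^n$. The group $K$ acts on $M$ through a
surjection onto $T^n$, and $G\times_KM$ is the associated bundle over
$G/K$. Its Duistermaat--Heckman polynomial is $\D=\prod_\alpha D_\alpha$,
where $\alpha$ runs over the positive roots of $G$ that are not roots of
$K$, and each $D_\alpha$ is a linear function, positive on $\bar\Delta$.
In particular, $\log\D$ is concave. Every $u\in\mathbf S$ defines a
smooth $(G,T^n)$-invariant K\"ahler metric on $G\times_KM$ with scalar
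curvature
$$\mathcal S_\D(u)+h_G,$$
where $h_G$ is the derivative of $\log\D$ along a fixed vector
determined by these roots. See \cite{D4,PS} or
\cite[Section 2.2]{CHLLS}. Hence Theorem~\ref{thm-main} follows from
Theorem~\ref{thm-pde}.

\subsection{The Generalized Abreu Equation}

For $u\in\mathbf S$, the map $x=\nabla u(\xi)$ is a diffeomorphism from
$\Delta$ onto $\R^n$. Let $f(x)$ and $g(x)$ be the Legendre transforms
of $u$ and $v$, and let $\phi=f-g$. We always identify $\xi$ with
$\nabla f(x)$, so that $u^{ij}=f_{ij}$. Functions of $x$ are regarded as
invariant functions on the open orbit of $M$, with $x_i=\log|z_i|^2$.
We use the following facts; see \cite{Gu,Ab,D1}.

\begin{enumerate}
\item[(a)] The form $\omega_f=\ddb f$ extends to a K\"ahler form on $M$,
with moment map $\xi$. The map $u\mapsto\phi$ is a bijection from
$\mathbf S$ onto the smooth invariant functions on $M$ with
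$\omega_g+\ddb\phi>0$. The smooth invariant functions on $M$ are the
smooth functions of $\xi\in\bar\Delta$.
\item[(b)] Given a vertex, number the facets through it from $1$ to $n$
and take $\xi_i=\delta_i$ as coordinates. We call these \emph{vertex
coordinates}. The corresponding $z_i$ are coordinates on a chart
$\mathbb C^n\subset M$, and these charts cover $M$. On the chart, $f$ is
smooth, and so are $\log(\xi_i/|z_i|^2)$ for $i\le n$ and
$\log\delta_k(\xi)$ for $k>n$.
\end{enumerate}
Passing to vertex coordinates changes $x$ by a unimodular linear map,
and changes $f$ and $g$ by the same linear function.

Set $b=(\nabla\log\D)(\xi)$, which is bounded, and
$$L=\log\big(\D(\xi)\det(f_{ij})\big),\qquad
\square h=f^{ij}h_{ij}+b\cdot\nabla h,\qquad
\|\nabla h\|^2=f^{ij}h_ih_j.$$
Differentiating $L$ gives
\begin{equation}\label{dL}
L_i=f^{jm}f_{ijm}+b_jf_{ij}=\square\xi_i.
\end{equation}
Since $\p/\p\xi_j=f^{jm}\p/\p x_m$, this also equals
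$\D^{-1}\p(\D u^{ij})/\p\xi_j$. Taking one more divergence, we find
$\square L=-\mathcal S_\D(u)$. Thus \eqref{abreu} reads
\begin{equation}\label{eqL}
\square L=-A(\xi).
\end{equation}
Note also that $\square x_i=b_i$ and $\square f=n+b\cdot\xi$ are bounded.

Next, set
$$\ell_k(x)=-\log\delta_k(\nabla g(x)),\qquad \ell=\sum_k\ell_k,\qquad
F=L+\ell.$$
By (b), the functions $F$, $\log\delta_k(\xi)+\ell_k$ and
$\log\det(g_{ij})+\ell$ extend smoothly to $M$. So do $\nabla\ell$ and
$\ddb\ell$. Hence, with constants $C$ and $\Lambda>1$ depending only on
$\Delta$,
\begin{equation}\label{ell}
\ell_k\ge-C,\qquad|\nabla\ell|\le C,\qquad
\pm\nabla^2\ell\le(\Lambda-1)\nabla^2g.
\end{equation}
From $x=\nabla v(\eta)$ and $g(x)=\eta\cdot x-v(\eta)$, where
$\eta=\nabla g(x)$, we obtain
\begin{equation}\label{guil}
x=\sum_k(1-\ell_k)\nu_k,\qquad
g(x)-p\cdot x=\sum_k\delta_k(p)\ell_k(x)+O(1),
\end{equation}
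uniformly for $p\in\Delta$. In particular, $\ell\ge c_1|x|-C$ for some
$c_1>0$.

\subsection{Uniform Stability}

Let $d\mu$ be the Lebesgue measure, and let $d\sigma$ be the surface
measure divided by $|\nu_k|$ on the $k$-th facet. Define
$$\mathcal L_A(h)=\int_{\p\Delta}h\D\,d\sigma-\int_\Delta Ah\D\,d\mu.$$
Fix $p_o\in\Delta$, and call $h$ \emph{normalized} if $h\ge h(p_o)=0$.

\begin{definition}
The triple $(\Delta,\D,A)$ is \emph{uniformly stable} if $\mathcal L_A$
vanishes on affine functions and, for some $\lambda>0$,
\begin{equation}\label{stab}
\mathcal L_A(u)\ge\lambda\int_{\p\Delta}u\D\,d\sigma
\end{equation}
for all normalized convex $u\in C(\bar\Delta)\cap C^\infty(\Delta)$.
\end{definition}

For $u\in\mathbf S$ and $h\in\mathbf S\cup C^\infty(\bar\Delta)$, we
have Donaldson's formula
\begin{equation}\label{ibp}
\int_\Delta u^{ij}h_{ij}\D\,d\mu=\mathcal L_{\mathcal S_\D(u)}(h);
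\end{equation}
compare \cite[Lemma 3.3.5]{D1}. It follows by integrating by parts
twice. Indeed, $u^{ij}$ is smooth on $\bar\Delta$, it satisfies
$u^{ij}\nu_k^i=0$ and $(u^{ij})_j\nu_k^i=1$ on the $k$-th facet, and
$\nabla h$ grows at most logarithmically at $\p\Delta$.

\begin{remark}
In \cite{CHLLS}, the second term of $\mathcal L_A$ is printed with a
plus sign. Taking $h=1$ in \eqref{ibp} shows that the minus sign, as in
\cite{D1}, is the one that corresponds to \eqref{abreu}.
\end{remark}

\emph{In Sections~\ref{sec-F}--\ref{sec-conv}, $u\in\mathbf S$ is a
normalized solution of \eqref{abreu} satisfying \eqref{stab}.} Unless
stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on
$\Delta$, $p_o$, $\D$, $\lambda$ and $\sup|A|$.

\section{Upper and Lower Bounds of $F$}\label{sec-F}

In this section, we bound the potential and the volume ratio. Stability
enters only through the following lemma.

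\begin{lemma}\label{lem-int}
We have $\int_\Delta\big(|\nabla u|+\sum_iu^{ii}\big)\,d\mu\le C$.
\end{lemma}

\begin{proof}
Taking $h=|\xi|^2/2$ in \eqref{ibp} bounds the second term. Taking $h=u$
gives $\mathcal L_A(u)=n\int_\Delta\D\,d\mu$, so
$\int_{\p\Delta}u\,d\sigma\le C$ by \eqref{stab}. On a chord of $\Delta$
parallel to the $\xi_i$-axis, $u$ is convex and nonnegative. Hence the
integral of $|u_i|$ over the chord is at most the sum of the values of
$u$ at the two ends. Integrating over all such chords bounds the first
term.
\end{proof}

\begin{theorem}\label{thm-F}
We have $|u|+|\phi|+|F|\le C$.
\end{theorem}

\begin{proof}
The normalization gives $f(0)=0$. Since $u\ge0\ge v-C$, it also gives
$\phi\le C$. Choose $\epsilon\in(0,1]$, depending only on $\Delta$, such
that
\begin{equation}\label{eps}
\epsilon|g(x)-p\cdot x|\le\tfrac12c_1|x|+C
\quad\text{for all }x\in\R^n,\ p\in\Delta.
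\end{equation}

\emph{Step 1: The contact set.} Consider
$$\Psi=\Lambda\phi-F+\epsilon g
=\Lambda f-L-\big[(\Lambda-\epsilon)g+\ell\big].$$
By \eqref{ell}, the bracket is convex and has bounded gradient. Hence
$\square\Psi\le C$ by \eqref{eqL}. Since $\Psi-\epsilon g$ is a bounded
function, the maximum
$$m(p)=\max_{x\in\R^n}\big(\epsilon p\cdot x-\Psi(x)\big)$$
is attained for each $p\in\Delta$. The function $m$ is convex. Wherever
it is differentiable, the maximum point is unique and equals
$x(p)=\nabla m(p)/\epsilon$.

Let $\Gamma$ be the set of all the maximum points, for all $p\in\Delta$.
At such a point, $\nabla\Psi=\epsilon p$ and $\nabla^2\Psi\ge0$, and so
$f^{ij}\Psi_{ij}\le C$. By the inequality of arithmetic and geometric
means, $\det\nabla^2\Psi\le C\det\nabla^2f$ on $\Gamma$. The area
formula now gives, for every continuous $\chi\ge0$ on $\R^n$,
\begin{equation}\label{area}
\int_\Delta\chi(x(p))\,d\mu(p)
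\le\epsilon^{-n}\int_\Gamma\chi\det\nabla^2\Psi\,dx
\le C\int_\Delta\chi(\nabla u)\,d\mu.
\end{equation}

\emph{Step 2: Upper bounds.} Let $\chi=1+|x|+\sum_if_{ii}$. The
functions $f$, $g$ and $\ell$ are $O(1+|x|)$, and $L\le C+\sum_if_{ii}$.
Therefore $m(p)\le C\chi(x(p))$. By \eqref{area} and
Lemma~\ref{lem-int}, there is $p_*\in\Delta$ with $m(p_*)\le C$. The
definition of $m$ says that
\begin{equation}\label{Fm}
F(x)\le m(p)+\Lambda\phi(x)+\epsilon\big(g(x)-p\cdot x\big)
\quad\text{for all }x\in\R^n,\ p\in\Delta.
\end{equation}
Taking $p=p_*$ and using \eqref{eps}, we get
$L=F-\ell\le C-\frac12c_1|x|$. Consequently,
$$\int_\Delta|\nabla u|^{n+1}d\mu
=\int_{\R^n}|x|^{n+1}\D^{-1}e^L\,dx\le C.$$
By \eqref{area} with $\chi=|x|^{n+1}$, the same bound holds for
$\nabla m$. By Morrey's inequality, $u$ and $m$ have oscillation at most
$C$ on $\Delta$. Thus $|u|\le C$ and $m\le C$, and
$\sup|\phi|=\sup|u-v|\le C$. Taking $p=\nabla g(x)$ in \eqref{Fm}, for
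which $g(x)-p\cdot x=-v(p)$, gives $F\le C$.

\emph{Step 3: The lower bound.} For $0<s\le\frac12$, the function
$$Q=F+\Lambda\phi+s(g-p_o\cdot x)$$
attains its minimum on $\R^n$. At that point, by \eqref{eqL} and
\eqref{ell},
$$0\le\square Q\le C-\tfrac12f^{ij}g_{ij}.$$
Hence $\det(g_{ij})\le C\det(f_{ij})$ there, that is, $F\ge-C$. As
$g-p_o\cdot x\ge-v(p_o)$, it follows that $Q\ge-C$ on $\R^n$, uniformly
in $s$. Letting $s\to0$ gives $F\ge-C$.
\end{proof}

\section{A Gradient Estimate on Sections}\label{sec-sec}

In this section, we prove the key estimate. For $a\in\R^n$ and
$p\in\Delta$, set
$$L^a=L-a\cdot x,\qquad\zeta_p(x)=f(x)+u(p)-p\cdot x,\qquad
S_t(p)=\{\zeta_p\le t\}.$$
The function $\zeta_p$ is nonnegative and vanishes only at
$\nabla u(p)$. The sections $S_t(p)$ are compact, and
$|\square\zeta_p|\le C$.

\begin{theorem}\label{thm-key}
Let $p\in\Delta$ and $0<t\le1$. Suppose that $|a|\le N$ and that the
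oscillation of $L^a$ on $S_t(p)$ is at most $N$. Then
$$\|\nabla L^a\|^2\le C_N/t\quad\text{at the point }\nabla u(p),$$
where $C_N$ depends only on $N$, $\Delta$, $\D$ and $\sup|A|$.
\end{theorem}

\subsection{The Extrinsic Distance}

We work with functions of two points $x,x'\in\R^n$. A prime marks the
quantities, derivatives and norms taken at $x'$. Set
$$X=x-x',\qquad\Xi=\xi-\xi',\qquad\rho=X\cdot\Xi,\qquad r=\sqrt\rho.$$
The function $r$ is smooth and positive for $x\ne x'$.

\begin{lemma}\label{lem-couple}
Fix $x\ne x'$. Then $\|\nabla r\|\ge1$ and $\|\nabla'r\|\ge1$. Moreover,
there are vectors $e_i,e_i'$, $1\le i\le n-1$, with
$\p_{e_i}r=\p'_{e_i'}r=0$, such that the operator
$$\tsq=\square+\square'+2\sum_{i=1}^{n-1}\p_{e_i}\p'_{e_i'}$$
has nonnegative principal part at $(x,x')$ and satisfies there, for
every $a\in\R^n$,
\begin{equation}\label{couple}
\tsq r\le\|\nabla r\|\,\|\nabla L^a(x)\|
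+\|\nabla'r\|\,\|\nabla L^a(x')\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\nabla^2f(x)$ and $H'=\nabla^2f(x')$. We have
$\nabla\rho=\Xi+HX$ and $\nabla'\rho=-\Xi-H'X$. Hence
\begin{equation}\label{drho}
4\rho\|\nabla r\|^2=H^{-1}(\Xi,\Xi)+2\rho+H(X,X)
\ge\max\{4\rho,\,H(X,X)\},
\end{equation}
and likewise at $x'$. This proves the first assertion.

Consider the bilinear form $\frac12(H+H')(e,e')$ for
$e\perp\nabla\rho$ and $e'\perp\nabla'\rho$. By the singular value
decomposition, these two hyperplanes have an $H$-orthonormal basis
$\{e_i\}$ and an $H'$-orthonormal basis $\{e_i'\}$, respectively, with
$$\tfrac12(H+H')(e_i,e_j')=0\ \text{ for }i\ne j,\qquad
\gamma_i:=\tfrac12(H+H')(e_i,e_i')\ge0.$$
Complete them to orthonormal bases of $\R^n$ by $e_n$ and $e_n'$. The
principal part of $\tsq$ is then the sum of squares
$$\p_{e_n}^2+(\p'_{e_n'})^2+\sum_{i<n}(\p_{e_i}+\p'_{e_i'})^2.$$

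We claim that $\gamma_i\ge1$. Equip $\R^n\times\R^n$ with the form
$$\langle(y,\eta),(y',\eta')\rangle=\tfrac12(y\cdot\eta'+y'\cdot\eta),$$
which has signature $(n,n)$. Let $Y=(X,\Xi)$, and for $i<n$ let
$E_i=(e_i,He_i)$ and $E_i'=(e_i',H'e_i')$. Then
$\langle Y,Y\rangle=\rho>0$. The families $\{E_i\}$ and $\{E_i'\}$ are
each orthonormal and orthogonal to $Y$, and the matrix
$\langle E_i,E_j'\rangle$ is diagonal with entries $\gamma_i$. If some
$\gamma_j<1$, then
$$Y,\ E_1,\ \dots,\ E_{n-1},\ E_j'-\gamma_jE_j$$
are $n+1$ mutually orthogonal vectors of positive square, the last
square being $1-\gamma_j^2$. This contradicts the signature and proves
the claim.

Since $\rho_{ij}=2f_{ij}+f_{ijm}X_m$, the identity \eqref{dL} gives
$$\square\rho=2n+X\cdot\nabla L(x)+b\cdot\Xi,\qquad
\square'\rho=2n-X\cdot\nabla L(x')-b'\cdot\Xi.$$
Also $\p_{e_i}\p'_{e_i'}\rho=-2\gamma_i\le-2$, and
$(b-b')\cdot\Xi\le0$ because $\log\D$ is concave. Adding these, we get
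$$\tsq\rho\le4+X\cdot\big(\nabla L^a(x)-\nabla L^a(x')\big).$$
On the other hand,
$$\tsq\rho=2r\tsq r+2\|\nabla r\|^2+2\|\nabla'r\|^2\ge2r\tsq r+4.$$
By \eqref{drho} and the Cauchy--Schwarz inequality,
$|X\cdot\nabla L^a(x)|\le2r\|\nabla r\|\,\|\nabla L^a(x)\|$, and
likewise at $x'$. This proves \eqref{couple}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-key}}

Let $\theta(s)=\frac12\log(1+s)$, so that $\theta''=-2(\theta')^2$. For
$R>0$, set
$$W=\theta(Rr),\qquad Z=\theta(e^{2N}\zeta_p/t),$$
and consider, on $S_t(p)\times S_t(p)$, the function
$$\Phi(x,x')=L^a(x)-L^a(x')-W(x,x')-Z(x)-Z(x').$$
Suppose that its maximum is positive. We have $W,Z\ge0$, and $Z>N$ on
$\p S_t(p)$. Hence the maximum is attained at an interior point
$(x,x')$, where $x\ne x'$ and $W<N$. At this point, put
$$w=\|\nabla W\|,\quad w'=\|\nabla'W\|,\quad
q=\|\nabla Z(x)\|,\quad q'=\|\nabla Z(x')\|.$$
The first derivatives of $\Phi$ vanish, so
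$\|\nabla L^a(x)\|\le w+q$ and $\|\nabla L^a(x')\|\le w'+q'$. By
Lemma~\ref{lem-couple} and the equation for $\theta$,
\begin{gather*}
\tsq W\le w(w+q)+w'(w'+q')-2w^2-2w'^2,\\
\square Z(x)\le C_N/t-2q^2,\qquad\square Z(x')\le C_N/t-2q'^2.
\end{gather*}
Moreover, $|\square L^a|=|A+a\cdot b|\le C_N$. Therefore
$$0\ge\tsq\Phi\ge-\frac{C_N}t+(w^2-wq+2q^2)+(w'^2-w'q'+2q'^2)
\ge-\frac{C_N}t+\frac{w^2}2.$$
Since $\|\nabla r\|\ge1$ and $W<N$, we have
$w\ge R\theta'(Rr)\ge\frac12Re^{-2N}$. Thus $R^2\le C_N/t$, with a
larger $C_N$.

With this $C_N$, take $R^2=2C_N/t$. Then $\Phi\le0$ everywhere. Let
$x'=\nabla u(p)$ and $x=x'+se$, where $f_{ij}(x')e^ie^j=1$. As
$s\to0^+$, we have $r=s+o(s)$, $Z(x)=O(s^2)$ and $Z(x')=0$. Dividing
$\Phi\le0$ by $s$ gives $\p_eL^a(x')\le R/2$. Since $e$ is arbitrary,
the theorem follows. \qed

\section{Estimates near Divisors}\label{sec-div}

In this section, we compare $\omega_f$ with $\omega_g$. The argument is
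the same at all points of $\Delta$, whichever faces are nearby.

By compactness, there is $c_0>0$ such that, for every $p\in\Delta$, the
facets with $\delta_k(p)<c_0$ have a common vertex. We say that the
coordinates at such a vertex are \emph{adapted to $p$}. In these
coordinates, $\nu_1,\dots,\nu_n$ is the standard basis and
$\delta_k(p)\ge c_0$ for $k>n$. Only finitely many coordinate systems
occur, and $L$, $\square$, $\ell_k$ and $\zeta_p$ do not depend on the
choice.

By Theorem~\ref{thm-F} and \eqref{guil},
$\zeta_p=\sum_k\delta_k(p)\ell_k+O(1)$. Since each $\ell_k\ge-C$, we
obtain
\begin{equation}\label{lk}
|\ell_k(x)|\le\frac{C(1+\zeta_p(x))}{\delta_k(p)}
\quad\text{for all }x\in\R^n,\ p\in\Delta.
\end{equation}
Let $\mathbf 1=(1,\dots,1)$, in coordinates adapted to $p$. Then
\eqref{lk} for $k>n$, the first identity in \eqref{guil}, and the bound
for $F=L+\ell$ give
\begin{equation}\label{adapt}
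|x_i+\ell_i|\le C(1+\zeta_p)\quad(i\le n),\qquad
|L^{\mathbf 1}|\le C(1+\zeta_p).
\end{equation}

\subsection{The Estimate of First Derivatives}

\begin{lemma}\label{lem-normal}
For each $k$, we have on $\R^n$
$$|\nu_k\cdot\nabla L-1|
\le C\Big(\sqrt{\nabla^2f(\nu_k,\nu_k)}+\delta_k(\xi)\Big).$$
\end{lemma}

\begin{proof}
Work at $\nabla u(p)$, in coordinates adapted to $p$. By \eqref{adapt}
and Theorem~\ref{thm-key} with $t=1$, we have
$\|\nabla L^{\mathbf 1}\|\le C$. Hence
$$|\nu_k\cdot\nabla L-\nu_k\cdot\mathbf 1|
\le C\sqrt{\nabla^2f(\nu_k,\nu_k)}.$$
If $k\le n$, then $\nu_k\cdot\mathbf 1=1$. If $k>n$, then
$|\nu_k\cdot\mathbf 1-1|\le C\delta_k(p)$, because $\delta_k(p)\ge c_0$.
\end{proof}

\begin{lemma}\label{lem-grad}
For each $k$, we have $|\log\delta_k(\xi)+\ell_k|\le C$ on $\R^n$.
Consequently, $|\nabla u-\nabla v|\le C$ in $\Delta$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and \eqref{guil}. We prove
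the first at $\nabla u(p)$, in coordinates adapted to $p$. For $k>n$ it
follows from \eqref{lk}, so we may assume that $k=1$.

For $s=\pm1$ and $\kappa>0$, consider on $\R^n$ the function
$$Q=s(\log\xi_1-x_1)+2\kappa\sqrt{\xi_1}-\Lambda_1\zeta_p.$$
By \eqref{adapt}, we can fix $\Lambda_1$, independently of $p$ and
$\kappa$, such that
\begin{equation}\label{Qup}
Q\le|\log\xi_1+\ell_1|+2\kappa\sqrt{\xi_1}+C-\zeta_p.
\end{equation}
The first term on the right extends continuously to $M$. Thus $Q$ tends
to $-\infty$ at infinity and attains its maximum at some $\bar x$.
At $\bar x$, put $\beta=\kappa\sqrt{\xi_1}$ and $\tau=f_{11}/\xi_1>0$.

Suppose that $\beta\le\frac12$. The equation $\p Q/\p x_1=0$ reads
\begin{equation}\label{crit}
(s+\beta)\tau=s+\Lambda_1(\xi_1-p_1).
\end{equation}
Hence $\tau\le C$, and Lemma~\ref{lem-normal} gives
$L_1=1+O(\sqrt{\xi_1})$. Using $\square\xi_1=L_1$,
$\|\nabla\xi_1\|^2=f_{11}$, and then \eqref{crit}, we compute
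\begin{align*}
0\ge\xi_1\square Q
&=(s+\beta)L_1-\big(s+\tfrac12\beta\big)\tau+O(\xi_1)\\
&=\beta+\tfrac12\beta\tau+\Lambda_1p_1+O(\sqrt{\xi_1})
\ \ge\ (\kappa-C)\sqrt{\xi_1},
\end{align*}
where $C$ does not depend on $\kappa$. Fixing $\kappa=C+1$ gives a
contradiction.

Therefore $\xi_1>(2\kappa)^{-2}$ at $\bar x$. Applying \eqref{lk} with
$\nabla f(\bar x)$ in place of $p$, we get $|\ell_1(\bar x)|\le C$. By
\eqref{Qup}, $\max Q\le C$. Evaluating $Q$ at $\nabla u(p)$ for both
signs $s$ gives $|\log\xi_1-x_1|\le C$ there. Together with
\eqref{adapt}, this proves the lemma.
\end{proof}

\subsection{The Estimate of Second Derivatives}

\begin{theorem}\label{thm-C2}
We have $C^{-1}\omega_g\le\omega_f\le C\omega_g$ on $M$.
\end{theorem}

\begin{proof}
Fix $p\in\Delta$, coordinates adapted to $p$, and $i\le n$. Let
$t=cp_i$ and $p^\pm=p\pm t\nu_i$. We choose $c>0$, depending only on
$\Delta$, so that $t\le1$ and $\delta_k\ge\frac12\delta_k(p)$ on the
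segment $[p^-,p^+]$ for every $k$. By Lemma~\ref{lem-grad},
$u_i=\log p_i+O(1)$ on this segment. For $x\in S_t(p)$, the inequality
$f(x)\ge p^\pm\cdot x-u(p^\pm)$ gives
$$t\ge\zeta_p(x)\ge\pm tx_i-\big(u(p^\pm)-u(p)\big)
\ge\pm t(x_i-\log p_i)-Ct.$$
Thus $x_i$ has oscillation at most $C$ on $S_t(p)$. So does
$L^{\mathbf 1}$, by \eqref{adapt}. Apply Theorem~\ref{thm-key} to both
$L^{\mathbf 1}$ and $L^{\mathbf 1}+x_i$, and subtract. At $\nabla u(p)$,
we obtain
$$u_{ii}(p)=f^{ii}=\|\nabla x_i\|^2\le C/p_i.$$
A positive definite matrix is at most $n$ times its diagonal part. Hence
$$\nabla^2u(p)\le C\sum_k\frac{\nu_k\otimes\nu_k}{\delta_k(p)}
\le C\sum_k\frac{\nu_k\otimes\nu_k}{\delta_k(\eta)}=C\nabla^2v(\eta),$$
where $\eta=\nabla g(\nabla u(p))$ and we used Lemma~\ref{lem-grad}
again. Taking inverses gives $\nabla^2f\ge C^{-1}\nabla^2g$ on $\R^n$.
The opposite inequality follows because $\det(f_{ij})\le C\det(g_{ij})$,
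by Theorem~\ref{thm-F}.
\end{proof}

\section{Higher Order Estimates}\label{sec-conv}

In this section, we derive the remaining bounds from uniformly elliptic
theory. We use the Krylov--Safonov and Schauder estimates \cite{GT}, and
the following form of the Evans--Krylov theorem
\cite[Theorem 1.1]{W}. Let $h\in C^2(B_1)$ be plurisubharmonic on the
unit ball of $\mathbb C^n$. Suppose that $|h|$,
$\sum_ih_{i\bar i}$, $\det(h_{i\bar j})^{-1}$ and the $C^\alpha$ norm of
$\det(h_{i\bar j})^{1/n}$ are at most $N$, and let $0<\alpha'<\alpha<1$.
Then $\|h\|_{C^{2,\alpha'}(B_{1/2})}\le C(n,N,\alpha,\alpha')$.

\begin{theorem}\label{thm-high}
For every $m$, the norm $\|\phi\|_{C^m(M)}$ is bounded in terms of $m$,
$\Delta$, $p_o$, $\D$, $\lambda$ and $\|A\|_{C^m(\bar\Delta)}$.
\end{theorem}

\begin{proof}
In a vertex chart, $\xi_i=z_i\,\p f/\p z_i$ and
$L^{\mathbf 1}=\log\big(\D(\xi)\det(f_{i\bar j})\big)$. The equation
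\eqref{eqL} becomes
\begin{equation}\label{cx}
f^{i\bar j}L^{\mathbf 1}_{i\bar j}
+\sum_ib_i\operatorname{Re}\Big(z_i\frac{\p L^{\mathbf 1}}{\p z_i}\Big)
=-A(\xi)-\sum_ib_i.
\end{equation}
On any fixed ball, $f$ and $L^{\mathbf 1}$ are bounded and \eqref{cx} is
uniformly elliptic, by Theorems~\ref{thm-F} and \ref{thm-C2}. The
Krylov--Safonov estimate gives an interior H\"older bound for
$L^{\mathbf 1}$. The moment map is uniformly Lipschitz, because
$\|\nabla\xi_i\|^2=f_{ii}\le Cg_{ii}\le C$. Hence $\det(f_{i\bar j})$
has a H\"older bound, and $f$ is locally bounded in $C^{2,\alpha}$ for
some $\alpha>0$.

If $f$ is locally bounded in $C^{l,\alpha}$ with $l\ge2$, then so is
$L^{\mathbf 1}$, by the Schauder estimates for \eqref{cx}. Thus
$\log\det(f_{i\bar j})=L^{\mathbf 1}-\log\D(\xi)$ is bounded in
$C^{l-1,\alpha}$. Differentiating this identity once and applying the
Schauder estimates again, we bound $f$ in $C^{l+1,\alpha}$. The theorem
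follows by induction.
\end{proof}

\section{The Proof of the Main Theorem}\label{sec-proof}

In this section, we prove Theorem~\ref{thm-pde} by the method of
continuity. Set
$$A_0=\mathcal S_\D(v),\qquad A_t=(1-t)A_0+tA,$$
and let $I$ be the set of $t\in[0,1]$ for which $\mathcal S_\D(u)=A_t$
has a solution in $\mathbf S$. Clearly $0\in I$. By \eqref{ibp},
$\mathcal L_{A_0}$ vanishes on affine functions and is nonnegative on
$\mathbf S$. Hence every $\mathcal L_{A_t}$ vanishes on affine
functions, and
\begin{equation}\label{stabt}
\mathcal L_{A_t}(u)\ge t\lambda\int_{\p\Delta}u\D\,d\sigma
\quad\text{for all normalized }u\in\mathbf S.
\end{equation}

\subsection{Openness}

This is the usual argument of LeBrun and Simanca \cite{LS}. The map
$$\mathcal E(\phi,t)=\square L+A_t(\xi)
=\big(A_t-\mathcal S_\D(u)\big)(\xi)$$
is smooth from invariant $C^{4,\alpha}$ K\"ahler potentials on $M$ to
invariant $C^\alpha$ functions, as one sees in vertex charts. A
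variation $\psi$ of $\phi$ corresponds to the variation $-\psi$ of $u$.
So at a smooth zero of $\mathcal E$, its derivative in $\phi$ is
$$P\psi=\D^{-1}\big(\D u^{il}\psi_{lm}u^{mj}\big)_{ij},$$
where the derivatives are taken in $\xi$. On $M$, the principal part of
$P$ is the square of the Laplacian. Hence $P$ is Fredholm of index zero
on invariant functions. Differentiating \eqref{ibp} in $u$ gives
$$\int_\Delta h\,(P\psi)\,\D\,d\mu
=\int_\Delta u^{il}\psi_{lm}u^{mj}h_{ij}\,\D\,d\mu.$$
Thus the kernel of $P$ consists of the affine functions of $\xi$, and
its range is their orthogonal complement with respect to $\D\,d\mu$.

By the implicit function theorem, for $t$ near a point of $I$ there are
a potential $\phi_t$ and an affine function $h_t$ with
$\mathcal E(\phi_t,t)=h_t(\xi)$. The bootstrap in
Section~\ref{sec-conv} shows that $\phi_t$ is smooth. So the
corresponding $u_t$ lies in $\mathbf S$ and solves
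$\mathcal S_\D(u_t)=A_t-h_t$. By \eqref{ibp},
$$0=\mathcal L_{A_t-h_t}(h_t)=\int_\Delta h_t^2\,\D\,d\mu.$$
Hence $h_t=0$, and $I$ is open in $[0,1]$.

\subsection{Closedness}

Let $t_j\in I$ and $t_j\to t>0$. Normalize the corresponding solutions
by subtracting affine functions. By \eqref{stabt},
Theorems~\ref{thm-C2} and \ref{thm-high} apply to them with constants
independent of $j$, for $j$ large. A subsequence of the potentials
therefore converges smoothly on $M$ to an invariant function $\phi$ with
$\omega_g+\ddb\phi>0$ and $\mathcal E(\phi,t)=0$. Thus $t\in I$.

The set $I\cap(0,1]$ is nonempty, by the openness at $0$, and it is open
and closed in $(0,1]$. Hence $1\in I$. This proves
Theorem~\ref{thm-pde} and, by Section~\ref{sec-bundle},
Theorem~\ref{thm-main}. \qed

\end{document}
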